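\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\r{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Immersed singular minimal surfaces with planar boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact singular minimal surface bounded by a horizontal circle is a rotational graph. The surface is only assumed to be immersed, and its topology and the exponent $\alpha$ are arbitrary. The same holds if the surface meets a horizontal plane at a constant angle along a Jordan curve. We then ask whether the boundary needs to be embedded. If $\alpha<0$ or $\alpha\geq6$ it does not, for the circle in any topology and for the contact angle among disks. If $0<\alpha<(3+\sqrt{21})/2$ it does: we construct non-rotational immersed disks for both problems.
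\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\alpha\neq0$ and let $\r^3_+=\{(x,y,z):z>0\}$. To an immersion $\phi:M\to\r^3_+$ of a surface we attach the energy $\int_Mz^\alpha\,dM$. Its critical points, for variations that keep the boundary fixed, are characterized by
\begin{equation}\label{mean}
2H=\alpha\frac{N_3}{z}.
\end{equation}
Here $N=(N_1,N_2,N_3)$ is a unit normal and $H$ is the mean curvature, so that $\Delta\phi=2HN$. The solutions are known as {\it $\alpha$-singular minimal surfaces}. For $\alpha=1$ they describe surfaces hanging under their own weight \cite{bht}, and for $\alpha=-2$ they are the minimal surfaces of hyperbolic space.

We call a surface {\it rotational} if it is invariant under the rotations about a vertical line. The rotational solutions that meet their axis are graphs \cite{ke,lo1,dg}, and we call them {\it bowls}. The compact piece that a horizontal plane cuts from a bowl is a {\it cap}.

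Throughout, a compact surface is a smooth immersion $\phi$ of a compact connected surface $M$ with boundary. Equation (\ref{mean}) does not depend on the sign of $N$, so $M$ need not be orientable. We say that $M$ {\it has boundary} $\Gamma$ if $\phi$ maps $\partial M$ diffeomorphically onto $\Gamma$, and that $M$ {\it is a cap} if $\phi$ is a diffeomorphism onto a cap.

L\'opez proved that an {\it embedded} compact singular minimal surface is rotational if its boundary is a horizontal circle, or if it meets a horizontal plane at a constant angle \cite[Cor.~5.3 and 5.8]{lo}. He obtained both facts from symmetry theorems for boundaries in a non-vertical plane \cite[Th.~5.2 and 5.7]{lo}. He removed embeddedness for the circle when $\alpha<0$ \cite[Prop.~5.6]{lo}, and we know of no such result for $\alpha>0$. Translating solitons were treated by Pyo \cite{py}. For constant mean curvature, immersed disks bounded by a circle are now known to be planar or spherical \cite{es,mn}, but there are immersed counterexamples of higher genus \cite{ka}. This leads to our first question.

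\begin{quote}{\bf Problem A.} {\it Do the symmetry theorems of \cite{lo} hold for immersed surfaces?}\end{quote}

In Section \ref{s-planar} we extend both theorems to immersed surfaces, for every $\alpha$. The main case is Corollary \ref{c-circle}, together with Theorem \ref{t-angle}:

\begin{quote}{\it A compact immersed singular minimal surface of any topology is a cap if its boundary is a horizontal circle, or if its boundary is a Jordan curve along which it meets a horizontal plane at a constant angle.}\end{quote}

The proof adapts Schoen's version \cite{sc} of the Alexandrov reflection method, which needs no enclosed domain. One hypothesis remains, namely that $\phi$ is injective on $\partial M$.

\begin{quote}{\bf Problem B.} {\it Can the injectivity of $\phi$ on $\partial M$ be dropped?}\end{quote}

The answer depends on $\alpha$. In Section \ref{s-unique} we prove:

\begin{quote}{\it Let $\alpha<0$ or $\alpha\geq6$. A compact singular minimal surface whose boundary is mapped into a horizontal circle is a cap. So is every immersed singular minimal disk that meets a horizontal plane at a constant angle.}\end{quote}

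The second assertion is an analogue of Nitsche's theorem \cite{ni}. Its proof uses an idea of G\'alvez and Mira \cite{gm}, which Bastos \cite{ba} carried over to capillary disks. In Section \ref{s-examples} we show that both assertions fail in a range that contains $\alpha=1$:

\begin{quote}{\it Let $0<\alpha<(3+\sqrt{21})/2=3.79\ldots$ There are non-rotational immersed singular minimal disks that meet a horizontal plane at a constant angle, and others whose boundary covers a horizontal circle several times.}\end{quote}

Thus the injectivity hypothesis in our answer to Problem A cannot be removed, even for disks. The examples bifurcate from branched coverings of a cap, and the branch point disappears in the process. Bifurcation from unbranched coverings of a catenoid was used by Hauswirth and Rodiac \cite{hr}. Our answer to Problem B is not complete, and Remark \ref{r-open} lists the cases left open.

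\section{Preliminaries and the maximum principle}

Equation (\ref{mean}) is preserved by horizontal translations, reflections in vertical planes and dilations centered on $\{z=0\}$. Its solutions are real analytic in the interior.

Suppose that two solutions are graphs over the same domain of a plane. Their difference $d$ satisfies a linear elliptic equation with smooth coefficients. If $d\geq0$ and $d\not\equiv0$, then $d>0$ in the interior, and $d$ has non-zero gradient at any smooth boundary point where it vanishes. We refer to this as the {\it tangency principle}. At corners we use Serrin's lemma (\cite[Lemma 2]{se}, \cite[Lemma S]{gnn}) in the following form.

\begin{lemma}\label{l-corner}
Let $d(x,h)$ be of class $C^2$ near the vertex of the closed quadrant $\{x\geq T,\,h\geq0\}$, positive in the interior and zero at the vertex. Suppose that $d$ solves a linear elliptic equation with smooth coefficients, in which the coefficient of $d_{xh}$ vanishes on $x=T$. Then some derivative of $d$ of order one or two is non-zero at the vertex.
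\end{lemma}

The next result is \cite[Prop.~5.1]{lo}. We include a proof that uses nothing about $\phi|_{\partial M}$.

\begin{proposition}\label{p-side}
Let $M$ be a compact singular minimal surface with $\phi(\partial M)$ in a non-vertical plane $\Pi$. Then $\operatorname{int}(M)$ lies strictly below $\Pi$ if $\alpha>0$, and strictly above $\Pi$ if $\alpha<0$. Moreover, $M$ is transversal to $\Pi$ along $\partial M$.
\end{proposition}

\begin{proof}
Let $\vec n$ be the upward unit normal of $\Pi$ and $h$ the corresponding signed distance to $\Pi$. Since $n_3=\langle\nabla z,\nabla h\rangle+N_3\langle N,\vec n\rangle$, equation (\ref{mean}) gives
$$\Delta h+\frac\alpha z\langle\nabla z,\nabla h\rangle=\frac{\alpha n_3}{z}.$$
The strong maximum principle and Hopf's lemma finish the proof.
\end{proof}

\begin{lemma}\label{l-cont}
Let $S_1,S_2$ be connected singular minimal surfaces without boundary, properly immersed in an open set $O\subset\r^3_+$. If they have an open piece in common, then they have the same image.
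\end{lemma}

\begin{proof}
Consider the set of $p\in S_1$ such that the germ of $S_1$ at $p$ is the germ of $S_2$ at some point $p'$. It is open and non-empty. Let $p_n\to p$ with $p_n$ in this set. By properness we may assume $p_n'\to p'$. Near $p$ and $p'$ the two surfaces are analytic graphs over one disk, and they agree on an open subset of it, hence on all of it. So the set is closed and equals $S_1$. Now exchange $S_1$ and $S_2$.
\end{proof}

\section{Rotational singular minimal surfaces}

Let $(r(\ell),z(\ell))$ be the profile of a rotational surface about the $z$-axis, with $r'=\cos\psi$ and $z'=\sin\psi$. Equation (\ref{mean}) reads
\begin{equation}\label{rot}
\psi'+\frac{\sin\psi}{r}=\alpha\frac{\cos\psi}{z}.
\end{equation}
We use the following known facts \cite{ke,lo1,dg}. Exactly one solution is regular on the axis and starts at $r=0$, $z=1$, $\psi=0$. It generates an analytic graph $z=f(r)$, which we denote by $B$; the bowls are its images under dilations and horizontal translations. If $\alpha>0$, then $f$ is defined on $[0,\infty)$, $f'>0$ for $r>0$, and $f(r)/r\to\sqrt\alpha$ as $r\to\infty$. Since $rf''=(1+f'^2)(\alpha r/f-f')$, it follows that $f'\to\sqrt\alpha$ too.

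Introduce the dilation invariant variables
$$v=\frac{\tan^2\psi}{\alpha},\qquad q=\frac{z\tan\psi}{\alpha r}.$$
On a graph, (\ref{rot}) becomes
\begin{equation}\label{sys}
r\frac{dv}{dr}=2v(1+\alpha v)\frac{1-q}{q},\qquad r\frac{dq}{dr}=v-q+(1+\alpha v)(1-q).
\end{equation}
The orbits therefore solve
\begin{equation}\label{orbit}
\frac{dq}{dv}=G(v,q):=\frac{q(2+\alpha v)}{2v(1+\alpha v)}\cdot\frac{q_+(v)-q}{1-q},\qquad q_+(v)=\frac{1+(\alpha+1)v}{2+\alpha v}.
\end{equation}
On $B$ near the axis, $q$ is an analytic function of $v$, and $q=\frac12+\frac{\alpha+2}{8}v+O(v^2)$.

\begin{proposition}\label{p-phase}
\begin{enumerate}
\item Let $\alpha<0$. Along $B$, the height $z$ decreases to $0$, the angle $\psi$ decreases to $-\pi/2$, and $0<q\leq q_0:=\max\{1/2,1+1/\alpha\}<1$. In particular, $q$ is a function of $v\in(-\infty,0]$.
\item Let $\alpha\geq6$. There is a bounded, locally Lipschitz function $q(v)$ on $[0,\infty)$, with $q(1)=1$, that solves (\ref{orbit}) for $v\neq0,1$. Its graph over $[0,1)$ is the orbit of $B$. It satisfies $v<q<1$ on $(0,1)$ and $1<q_+\leq q<v$ on $(1,\infty)$.
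\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $r\,dq/dr=1-2q+(1+1/\alpha-q)\tan^2\psi$, which is negative for $q>q_0$. Hence $q\leq q_0$ and $d\psi/dr=\alpha(1-q)/z\leq\alpha(1-q_0)/z<0$. So $q>0$, $z$ decreases, and the maximal interval $[0,R)$ of $f$ is bounded. At $R$, either $\psi\to-\pi/2$ or $z\to0$. The first implies the second because $z|\tan\psi|\leq|\alpha|R$. If $z\to0$ with bounded slope, then $\int dr/z=\infty$, which is incompatible with the bound on $d\psi/dr$.

(2) The function $q_+$ is increasing, $q_+(1)=1$, and $G(v,q_+)=0<q_+'$. Let $q_-(v)=(3+4v-v^2)/6$, so that $q_-(1)=1$ and $q_->v$ on $[0,1)$. On $(0,1)$, the inequality $G(v,q_-)>q_-'$ is equivalent to
$$\alpha(3-v)(3-4v+3v^2)>30-12v+2v^2.$$
It suffices to check it for $\alpha=6$. With $t=v-2/3\leq1/3$, half the difference of the two sides is $\frac29-\frac t3+(20-9t)t^2>0$. Moreover, $q_\pm(0)=1/2$ and $q_-'(0)<(\alpha+2)/8<q_+'(0)$. The orbit of $B$ is therefore trapped between $q_-$ and $q_+$. By (\ref{sys}), $v$ increases along it, and it tends to the equilibrium $(1,1)$.

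For $v>1$, the curve $q=v^{1/3}$ satisfies $G>dq/dv$, because this amounts to $1+\alpha q^3>3q+3q^2$. For large $V$, solve (\ref{orbit}) backwards from $q(V)=1+1/\alpha$. On $(1,V]$ the solution is increasing and stays between $q_+$ and $\min\{v^{1/3},1+1/\alpha\}$. Letting $V\to\infty$ along a subsequence, we get a solution on $(1,\infty)$ with the same bounds.

On both sides of $v=1$, the last factor of $G$ lies in $[0,1]$. Hence $dq/dv$ is bounded near $v=1$.
\end{proof}

\begin{lemma}\label{l-cap}
Let $M$ be a compact singular minimal surface with $\phi(\partial M)$ in a horizontal plane. If a non-empty open subset of $M$ is mapped into a bowl, then $M$ is a cap.
\end{lemma}

\begin{proof}
Let $O$ be the open side of the plane, within $\r^3_+$, that contains $\operatorname{int}(M)$. The bowl meets $O$ in the interior of a cap. By Lemma \ref{l-cont}, $\phi$ maps $M$ onto this cap. It is a local diffeomorphism that takes boundary to boundary. Thus it is a covering of a disk, hence a diffeomorphism.
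\end{proof}

\section{Immersed surfaces with planar boundary}\label{s-planar}

Let $M$ be a compact singular minimal surface with $\phi(\partial M)$ in a non-vertical plane $\Pi$. After a rotation about the $z$-axis, $e_1$ is parallel to $\Pi$. In this section we use Euclidean coordinates $(x,y,h)$ in which $\Pi=\{h=0\}$ and $h>0$ on $\operatorname{int}(M)$. Let $P_T=\{x=T\}$. We say that $M$ is symmetric about $P_T$ if the reflection in $P_T$ preserves $\phi(M)$.

Call a pair $(p_1,p_2)\in M\times M$ {\it aligned} in either of the following cases:
\begin{itemize}
\item $p_1\neq p_2$ and $\phi(p_1)-\phi(p_2)\in\r e_1$;
\item $p_1=p_2$ and $e_1$ is tangent to $M$ at this point.
\end{itemize}
The {\it level} of the pair is $(x(p_1)+x(p_2))/2$. Since $\phi$ is an immersion, the aligned pairs form a compact set. By Proposition \ref{p-side}, the two points of such a pair are both interior or both on the boundary. Interior pairs exist, because $e_1$ is tangent to $M$ where $h$ is largest. Maximizing the level is a way of running the argument of \cite{sc}; compare \cite[\S8.2]{bi}.

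\begin{lemma}\label{l-reflect}
Suppose that no interior aligned pair has level greater than $T$, and that $M$ is not symmetric about $P_T$.
\begin{enumerate}
\item No interior aligned pair has level $T$.
\item Let $e_1$ be tangent to $M$ at $p\in\partial M$, with $x(p)=T$. Near $p$, the surface is a graph $y=g(x,h)$, $h\geq0$. After possibly changing the sign of $y$, we have $g_x<0$ for $x>T$, $h>0$, and $g_{xh}(T,0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l-cont}, applied in $\r^3_+\cap\{h>0\}$, the surface $M$ and its reflection in $P_T$ have no open piece in common.

(1) Let $(p_1,p_2)$ be an interior aligned pair of level $T$. Suppose first that $e_1$ is transversal to $M$ at one of the points, say $p_1$. Then $p_1\neq p_2$, and near $p_1$ the surface is a graph $x=u(y,h)$. Near $p_2$ we have $x\leq2T-u(y,h)$, with equality at $p_2$. By the tangency principle, $M$ coincides near $p_2$ with the reflected graph, a contradiction.

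Otherwise $(p_1,p_1)$ and $(p_2,p_2)$ are aligned, so $x(p_1)=x(p_2)=T$. Near $p_1$, write $M$ as the graph of a function $g(x,s)$ over a rectangle of its tangent plane, centered at $(T,0)$. The derivative $g_x$ has no zero with $x>T$, and we may assume that it is negative there. Let
$$d(x,s)=g(2T-x,s)-g(x,s),\qquad x\geq T.$$
If $d(x,s)<0$, then $g(2T-x,s)<g(x,s)<g(T,s)$. Hence $g(x',s)=g(x,s)$ for some $x'\in(2T-x,T)$, which gives an aligned pair of level greater than $T$. Thus $d\geq0$. Both $d$ and its gradient vanish at $(T,0)$, so $d\equiv0$ by the tangency principle. This is again a contradiction.

(2) The graph exists because $M$ is transversal to $\Pi$. The preceding argument, with $h$ in place of $s$, gives the sign of $g_x$ and shows that $d\geq0$ in a quadrant. As $d\not\equiv0$, it is positive in the interior.

Let $\tilde g(x,h)=g(2T-x,h)$. In the equation for $d$ we may take as principal coefficients the averages of those for $g$ and $\tilde g$. The coefficient of $d_{xh}$ is then $-(g_xg_h+\tilde g_x\tilde g_h)$, which vanishes on $x=T$. At the vertex, all derivatives of $d$ of order at most two vanish, except possibly $d_{xh}=-2g_{xh}$. Lemma \ref{l-corner} and $d\geq0$ give $d_{xh}>0$.
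\end{proof}

The first theorem is \cite[Th.~5.2]{lo} without embeddedness.

\begin{theorem}\label{t-sym}
Let $\Gamma\subset\r^3_+$ be a simple closed curve in a non-vertical plane $\Pi$. Suppose that $\Gamma$ is symmetric about a vertical plane $P$, and that $P$ divides $\Gamma$ into two graphs over the line $P\cap\Pi$. Then every compact immersed singular minimal surface $M$ with boundary $\Gamma$ is symmetric about $P$. Moreover, the part of $\operatorname{int}(M)$ on each side of $P$ is a graph over $P$.
\end{theorem}

\begin{proof}
We may assume $P=P_0$. Aligned pairs of distinct boundary points have level $0$. Let $T$ be the supremum of the levels of the interior aligned pairs.

{\it Claim.} $T\leq0$.

Suppose $T>0$. The curve $\Gamma$ is not symmetric about $P_T$, so neither is $M$. By Lemma \ref{l-reflect}(1), the supremum is not attained. Hence a sequence of interior aligned pairs converges to a boundary pair of level $T$, which must have the form $(p,p)$. Let $g$ be as in Lemma \ref{l-reflect}(2). By the hypothesis on $\Gamma$, the function $g(\cdot,0)$ is injective near $T$. It is non-increasing for $x>T$, so $g_x(x,0)\leq0$ for all $x$ near $T$. Since $g_{xh}<0$ near $p$, we get $g_x<0$ at all interior points near $p$. Then there are no interior aligned pairs near $(p,p)$. This contradiction proves the claim.

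Replacing $e_1$ by $-e_1$, we see that every interior aligned pair has level $0$. This gives the graph property, and Lemma \ref{l-reflect}(1) gives the symmetry.
\end{proof}

\begin{corollary}\label{c-circle}
For every $\alpha\neq0$, a compact immersed $\alpha$-singular minimal surface whose boundary is a horizontal circle is a cap.
\end{corollary}

\begin{proof}
Center the circle on the $z$-axis. The preceding proof applies to every horizontal direction $e$, and yields
\begin{equation}\label{tangent}
\langle\phi(p),e\rangle=0\quad\mbox{whenever $e$ is horizontal and tangent at }p\in\operatorname{int}(M).
\end{equation}
Every tangent plane contains a horizontal direction. So (\ref{tangent}) implies that the rotation field $e_3\times\phi$ is tangent to $M$. It also implies that an interior extremum $p_0$ of $z$ lies on the axis. Near $p_0$ the surface is then a rotational graph, that is, part of a bowl. Lemma \ref{l-cap} applies.
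\end{proof}

Consequently, the compact surfaces bounded by a circle of radius $R$ at height $c$ are in one-to-one correspondence with the roots of $f(r)/r=c/R$.

The second theorem extends \cite[Th.~5.7 and Cor.~5.8]{lo}.

\begin{theorem}\label{t-angle}
Let $\Omega$ be a bounded smooth open subset of a non-vertical plane $\Pi$, and let $M$ be a compact immersed singular minimal surface with boundary $\partial\Omega$. Suppose that the inner conormal of $M$ makes a constant angle with the inner normal of $\Omega$. Then $M$ is symmetric about a vertical plane. If $\Pi$ is horizontal, then $M$ is a cap.
\end{theorem}

If the boundary is a Jordan curve, the hypothesis only says that $M$ meets $\Pi$ at a constant angle.

\begin{proof}
Let $T$ be the maximum level of all aligned pairs, attained at $(p_1,p_2)$. Suppose that $M$ is not symmetric about $P_T$. By Lemma \ref{l-reflect}(1), both points lie on $\partial M$.

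If $p_1=p_2$, take $g$ as in Lemma \ref{l-reflect}(2). The function $g_h/\sqrt{1+g_x^2+g_h^2}$ is constant on $h=0$. Differentiating at $x=T$, where $g_x=0$, we obtain $g_{xh}(T,0)=0$. This contradicts the lemma.

If $p_1\neq p_2$, we may assume $x(p_2)<T<x(p_1)$. By maximality, $e_1$ is not tangent at $p_1$, so $M$ is a graph $x=u_1(y,h)$, $h\geq0$, near $p_1$. Near $p_2$ we have $x\leq2T-u_1(y,h)$, with equality at $p_2$. Hence $\partial\Omega$ is tangent at $\phi(p_2)$ to the reflection of its arc through $\phi(p_1)$. In particular, $M$ is also a graph $x=u_2(y,h)$ near $p_2$, and $u_1+u_2\leq2T$.

Consider the line through $\phi(p_1)$ and $\phi(p_2)$. Any further point of $\partial\Omega$ on it forms an aligned pair with $p_1$, so it has $x<x(p_2)$. The line thus leaves $\Omega$ for the last time at $\phi(p_1)$, and the open segment between the two points lies in $\Omega$. It follows that the inner normals of $\Omega$ at these points are mirror images in $P_T$. By the angle condition, so are the inner conormals of $M$. The tangency principle gives $u_1+u_2\equiv2T$, and $M$ is symmetric about $P_T$ by Lemma \ref{l-cont}. This contradiction proves the first assertion.

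If $\Pi$ is horizontal, put the centroid of $\Omega$ on the $z$-axis. Every vertical plane of symmetry contains this axis, so the maximum level is $0$ in every horizontal direction. Using opposite directions, we get (\ref{tangent}), and we conclude as in Corollary \ref{c-circle}.
\end{proof}

\section{Uniqueness results without injectivity on the boundary}\label{s-unique}

The first result follows from a foliation argument, of the kind used by Dierkes \cite{di} for minimizing cones.

\begin{theorem}\label{t-cover}
Let $\alpha<0$ or $\alpha\geq6$. A compact singular minimal surface $M$ with $\phi(\partial M)$ contained in a horizontal circle is a cap.
\end{theorem}

\begin{proof}
Center the circle on the $z$-axis. If $\alpha<0$, then $z/r$ decreases along $B$ from $\infty$ to $0$, so the surfaces $\lambda B$, $\lambda>0$, foliate $\r^3_+$.

Let $\alpha\geq6$. On a rotational graph we have
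$$\frac{z^2}{r^2}=\frac{\alpha q^2}{v},\qquad r\frac{d}{dr}\log\frac zr=\frac vq-1.$$
By Proposition \ref{p-phase}, $z/r$ decreases along $B$ from $\infty$ to $\sqrt\alpha$. The branch of $q(v)$ over $(1,\infty)$ is the orbit of a rotational graph $E$, along which $z/r$ increases from $0$ to $\sqrt\alpha$. On both surfaces the value $\sqrt\alpha$ is approached as $r\to\infty$. Hence the surfaces $\lambda B$, the surfaces $\lambda E$ and the singular minimal cone $z=\sqrt\alpha\,r$ foliate $\r^3_+$.

In either case, define a continuous function $\Lambda$ to be $\lambda$ on $\lambda B$, $-\lambda$ on $\lambda E$ and $0$ on the cone. It is constant on $\partial M$. If $\Lambda\circ\phi$ had an extreme value different from this constant, the set where it is attained would be open and closed in $M$ by the tangency principle. This is impossible, so $M$ lies in one leaf. As $M$ has a horizontal tangent plane, this leaf is a bowl. Lemma \ref{l-cap} finishes the proof.
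\end{proof}

For the contact angle we subtract from the Hopf differential its value on a rotational model with the same tangent plane, as in \cite{gm,ba}. The theorem of \cite{ba} asks for a $C^3$ family of models. Here we have only Lipschitz control, so we argue directly.

\begin{theorem}\label{t-disk}
Let $\alpha<0$ or $\alpha\geq6$. Let $M$ be an immersed singular minimal closed disk with $\phi(\partial M)$ in a horizontal plane. If $N_3$ is constant on $\partial M$, then $M$ is a cap.
\end{theorem}

\begin{proof}
Let $q(v)$ be the function of Proposition \ref{p-phase}. For $0<|s|\leq1$, put
$$v=\frac{1-s^2}{\alpha s^2},\qquad k(s)=\alpha s\,q(v),\qquad m(s)=\frac{\alpha s-2k(s)}{1-s^2}=\frac{1-2q(v)}{sv},$$
and let $k(0)=m(0)=0$. These functions are odd and continuous, and $m$ is analytic near $s=\pm1$. Outside a finite set, (\ref{orbit}) is equivalent to
\begin{equation}\label{kode}
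(\alpha s-k)k'+k(1+sm)=0.
\end{equation}
Near $s=0$, the function $q$ is bounded and stays away from $1$, so $k'=-q(1+sm)/(1-q)$ is bounded. Therefore $m$ is Lipschitz on $[-1,1]$, and smooth outside a finite set.

Parametrize $M$ conformally by the closed unit disk $D$, with metric $\lambda^2|d\zeta|^2$. Let $s=N_3$ and
$$A=\langle\phi_{\zeta\zeta},N\rangle,\qquad Q=A-\frac{m(s)}{z}z_\zeta^2 .$$
On a bowl, the principal curvatures are $k(s)/z$ along the parallels and $(\alpha s-k(s))/z$ along the meridians, so $Q=0$ there. On $M$, the structure equations and (\ref{mean}) give
$$A_{\bar\zeta}=\frac{\alpha\lambda^2}{4}\Big(\frac sz\Big)_\zeta,\qquad z_{\zeta\bar\zeta}=\frac{\alpha\lambda^2s^2}{4z},\qquad|z_\zeta|^2=\frac{\lambda^2}{4}(1-s^2),$$
\begin{equation}\label{sz}
s_\zeta=-Hz_\zeta-\frac{2}{\lambda^2}Az_{\bar\zeta}=-\frac{\alpha s-k}{z}z_\zeta-\frac2{\lambda^2}Qz_{\bar\zeta}.
\end{equation}
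The function $s$ is analytic in the interior and non-constant, so its level sets have measure zero. Almost everywhere, then,
\begin{align*}
Q_{\bar\zeta}&=\frac{\lambda^2z_\zeta}{4z^2}\Big[(1-s^2)\big((\alpha s-k)m'+m\big)-2\alpha s^2m-\alpha(\alpha s-k+s)\Big]+O(|Q|)\\
&=-\frac{\lambda^2z_\zeta}{2z^2}\big[(\alpha s-k)k'+k(1+sm)\big]+O(|Q|).
\end{align*}
By (\ref{kode}), the Lipschitz function $Q$ satisfies $Q_{\bar\zeta}=\beta Q$ with $\beta\in L^\infty(D)$.

On $\partial D$ both $z$ and $s$ are constant, so $\zeta z_\zeta$ and $\zeta s_\zeta$ are real. Also $z_\zeta\neq0$ there, by Proposition \ref{p-side}. By (\ref{sz}), $\zeta^2Q$ is real on $\partial D$. Let $\omega\in W^{1,p}(D)$, $p>2$, solve $\omega_{\bar\zeta}=\beta$ and be real on $\partial D$ (see \cite{ve}). Then $\zeta^2Qe^{-\omega}$ is holomorphic, real on $\partial D$ and zero at the origin. Hence $Q\equiv0$.

Near an interior extremum of $z$, write $M$ as a graph $z=u(x,y)$. The equations $Q=0$ and (\ref{mean}) express the Hessian of $u$ as a smooth function of $u$ and its gradient. The bowl with vertex at this point satisfies the same system with the same initial data. By uniqueness for ordinary differential equations along rays, the two graphs agree. Lemma \ref{l-cap} applies.
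\end{proof}

\section{Existence of non-rotational disks}\label{s-examples}

\begin{theorem}\label{t-ex}
Let $\alpha>0$, and let $j\geq2$ be an integer such that
\begin{equation}\label{osc}
\alpha^2<4(1+\alpha)(1-\mu^2),\qquad\mu=\frac{j}{2j-1}.
\end{equation}
There exist non-rotational $\alpha$-singular minimal immersions of the closed disk of each of the following kinds:
\begin{enumerate}
\item[(a)] the boundary lies in a horizontal plane, and $N_3$ is constant along it;
\item[(b)] the boundary covers a horizontal circle $2j-1$ times.
\end{enumerate}
\end{theorem}

Condition (\ref{osc}) holds for large $j$ exactly when $\alpha<(3+\sqrt{21})/2$. For $\alpha=1$ one can take $j=2$. We prove the theorem in four steps.

\medskip\noindent{\it Step 1. Jacobi fields of the bowl.} The linearization of (\ref{mean}) under a normal variation $wN$ is
$$Jw=z^{-\alpha}\operatorname{div}(z^\alpha\nabla w)+\Big(|dN|^2+\frac{\alpha N_3^2}{z^2}\Big)w=0.$$
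Let $\chi$ be the angle of rotation on $B$. The function $N_1=-\sin\psi\cos\chi$ is a solution, because it comes from a horizontal translation. Hence $u(\ell)\sin\psi\cos\nu\chi$, with $\nu\geq0$, is a solution if and only if
\begin{equation}\label{jac}
(\rho u')'+(1-\nu^2)\frac{\rho}{r^2}u=0,\qquad\rho=rz^\alpha\sin^2\psi.
\end{equation}
The point $\ell=0$ is a regular singular point. The solutions for which $u\sin\psi$ is bounded there are the multiples of one solution $u_\nu$, normalized by $u_\nu\sin\psi\sim\ell^\nu$. If $\nu>1$, then (\ref{jac}) shows that $u_\nu>0$ and $u_\nu'>0$ for all $\ell>0$.

As $\ell\to\infty$, we have $z/r\to\sqrt\alpha$ and $\tan\psi\to\sqrt\alpha$, hence $\ell\psi'\to0$ by (\ref{rot}). So $\ell\rho'/\rho$ and $\ell^2/r^2$ both tend to $1+\alpha$. In the variable $t=\log\ell$, the function $u=u_\mu$ satisfies
$$u_{tt}+(\alpha+o(1))u_t+\big((1+\alpha)(1-\mu^2)+o(1)\big)u=0.$$
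If $u$ had no zeros for large $t$, then by (\ref{osc}) the quotient $U=u_t/u$ would eventually satisfy $U_t\leq-\delta(1+U^2)$ with $\delta>0$. It would then blow up in finite time. Therefore $u_\mu$ has infinitely many zeros, and so does $u_\mu'$. By (\ref{jac}), these two functions have no common zero, and each changes sign at each of its zeros.

\medskip\noindent{\it Step 2. A boundary value problem.} To pass through a branch point we use the spinor representation of surfaces \cite{ko}. A different Weierstrass type formula for (\ref{mean}) is given in \cite{mm}. On the closed unit disk $D$, with coordinate $\zeta=|\zeta|e^{i\vartheta}$, consider complex functions $a,b$ and a positive function $z$ such that
\begin{equation}\label{dirac}
a_{\bar\zeta}=-W\bar b,\quad b_{\bar\zeta}=W\bar a,\quad z_{\zeta\bar\zeta}=W(|a|^2-|b|^2),\qquad W=\frac{\alpha(|a|^2-|b|^2)}{4z}.
\end{equation}
Suppose that on $\partial D$ the function $z$ is constant and $\zeta ab$ is real. Then $\zeta(z_\zeta-ab)$ is holomorphic, real on $\partial D$ and zero at the origin. Hence $z_\zeta=ab$. The form $a^2d\zeta-\bar b^2d\bar\zeta$ is closed; let $F$ be its primitive with $F(0)=0$. The map $X=(F,z):D\to\mathbb C\times\r$ is conformal, with metric and normal
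$$\lambda^2|d\zeta|^2,\qquad\lambda=|a|^2+|b|^2,\qquad N=\lambda^{-1}(-2a\bar b,\,|a|^2-|b|^2).$$
Moreover, $X_{\zeta\bar\zeta}=W\lambda N$. Thus $X$ is a singular minimal immersion wherever $\lambda\neq0$.

If $a\neq0$ on $\partial D$, we can write $\zeta b=t\bar a$ there, with $t$ real. The contact angle $\theta$, defined by $N_3=\cos\theta$, and the boundary curve then satisfy
\begin{equation}\label{bdry}
|t|=\tan\frac\theta2,\qquad F_\vartheta=i(1+t^2)\zeta a^2,\qquad(|F|^2)_\vartheta=-2(1+t^2)\im(\zeta a^2\bar F).
\end{equation}

For $L>0$, parametrize the cap $\{\ell\leq L\}\subset B$ conformally by $\xi\in D$, with $\arg\xi=\chi$ and $|\xi|=\exp(-\int_\ell^Ld\ell/r)$. Substituting $\xi=\zeta^{2j-1}$, we get a branched covering $X_0=(F_0,z_0)$ of the cap. It corresponds to the solution of (\ref{dirac}) given by
$$a_0=\sqrt{\frac{(2j-1)r}{|\zeta|}}\,e^{i(j-1)\vartheta}\cos\frac\psi2,\qquad b_0=\sqrt{\frac{(2j-1)r}{|\zeta|}}\,e^{-ij\vartheta}\sin\frac\psi2 .$$
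The quotients $a_0/\zeta^{j-1}$ and $b_0/(\zeta^{j-1}\bar\zeta^{2j-1})$ are smooth positive functions on $D$, and they depend smoothly on $L$. Let $c(L)$ be the height of the boundary of the cap.

Fix $\gamma\in(0,1)$ and let $\kappa=e^{2\pi i/j}$. We work with $a,b\in C^{1,\gamma}(D)$ and $z\in C^{2,\gamma}(D)$ having the symmetries of $(a_0,b_0,z_0)$:
\begin{gather*}
a(\kappa\zeta)=\bar\kappa a(\zeta),\qquad b(\kappa\zeta)=b(\zeta),\qquad z(\kappa\zeta)=z(\zeta),\\
a(\bar\zeta)=\overline{a(\zeta)},\qquad b(\bar\zeta)=\overline{b(\zeta)},\qquad z(\bar\zeta)=z(\zeta).
\end{gather*}
The target spaces carry the induced symmetries. Given $L$ and $\varepsilon$, we look for solutions of (\ref{dirac}) with
\begin{equation}\label{norm}
z|_{\partial D}=c(L),\qquad z(0)=1,\qquad b(0)=\varepsilon,
\end{equation}
and with one of the following conditions on $\partial D$:
\begin{align}
&\zeta b=(\tau+\sigma\cos j\vartheta)\,\bar a,\tag{a}\\
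&\im(\zeta ab)=0,\qquad\im(\zeta a^2\bar F)=\sigma\sin j\vartheta.\tag{b}
\end{align}
The real numbers $\sigma$ and, in case (a), $\tau$ are additional unknowns. In (b), we define $F|_{\partial D}$ as the primitive with mean zero of $i(\zeta a^2+\bar\zeta\bar b^2)\,d\vartheta$. By symmetry this primitive exists, and for solutions it agrees with the function $F$ above.

For $\varepsilon=0$, the triple $(a_0,b_0,z_0)$ solves both problems, with $\sigma=0$ and $\tau=\tan(\psi(L)/2)$. By (\ref{bdry}), a nearby solution with $\sigma=0$ has constant contact angle in case (a), and constant $|F|$ on $\partial D$ in case (b).

\medskip\noindent{\it Step 3. The linearized problem.} We denote variations by dots.

{\it Claim.} For every $L>0$, the linearization of either problem at $(a_0,b_0,z_0)$ is an isomorphism. For the solution with $\dot b(0)=1$ and all other data zero, the normal variation is $C u_\mu\sin\psi\cos j\vartheta$, with $C>0$. For this solution, $\dot\sigma$ is a positive multiple of $u_\mu'(L)$ in case (a), and a negative multiple of $u_\mu(L)$ in case (b).

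We first compute the index. The terms of order zero in (\ref{dirac}), and the term containing $\dot F$ in (b), are compact operators. Without them, the Dirichlet problem for $\dot z$ is an isomorphism. The operator $(\dot a,\dot b)\mapsto(\dot a_{\bar\zeta},\dot b_{\bar\zeta})$ is onto, and its kernel consists of the series
$$\dot a=\sum_{n\geq1}\mathsf a_n\zeta^{nj-1},\qquad\dot b=\sum_{n\geq0}\mathsf b_n\zeta^{nj},$$
with real coefficients. Put $t=\tan(\psi(L)/2)$. Up to constant factors, the boundary operators are
$$\mbox{(a)}\ \ \zeta\dot b-t\,\overline{\dot a},\qquad\qquad\mbox{(b)}\ \ \big(\im(t\zeta^{1-j}\dot a+\zeta^j\dot b),\ \im(\zeta^{1-j}\dot a)\big).$$
We compare Fourier coefficients, recalling that the projection onto positive frequencies is bounded on $C^{1,\gamma}(\partial D)$. On the series above, the first operator is bijective. The second is onto the pairs of sine series in $j\vartheta$, and its kernel is spanned by $(\zeta^{j-1},0)$. There are two scalar unknowns in (a), one in (b), and two scalar equations in (\ref{norm}). Hence the linearization is Fredholm of index zero in both cases.

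Now consider a solution of the linearized problem in which all data vanish except possibly $\dot b(0)$. Linearizing the computations of Step 2, we get $\dot z_\zeta=a_0\dot b+b_0\dot a$ and a variation $\dot X=(\dot F,\dot z)$ with $\dot X(0)=0$. It preserves conformality and (\ref{mean}) to first order on $D\setminus\{0\}$. The normal $N_0$ of $X_0$ is smooth on $D$. So $w=\langle\dot X,N_0\rangle$ is continuous on $D$, and $Jw=0$ away from the origin. Since $\chi=(2j-1)\vartheta$, Step 1 and the symmetries give
$$\frac{w}{\sin\psi}=\sum_{n\geq0}c_nu_{n\mu}(\ell)\cos nj\vartheta .$$
Near the origin, $\dot F=O(|\zeta|^j)$ and $N_0-e_3=O(|\zeta|^{2j-1})$. Also
$$\dot z=C_0\,\dot b(0)\re\zeta^j+O(|\zeta|^{j+1}),\qquad C_0>0,$$
while $\ell^\mu$ is asymptotic to a positive multiple of $|\zeta|^j$. Therefore $c_0=0$ and $c_1=C\dot b(0)$, with $C>0$.

On $\partial D$ we have $\dot z=0$, so the component of $\dot X$ along the meridian is $-w\cot\psi$. The variations of the radius and of the contact angle are then
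\begin{equation}\label{var}
|F|^{\textstyle\cdot}=-\frac{w}{\sin\psi},\qquad\dot\theta=w_\ell-\psi'w\cot\psi=\sin\psi\,\Big(\frac{w}{\sin\psi}\Big)_\ell .
\end{equation}
Together with (\ref{bdry}), this turns the boundary conditions into
\begin{align*}
\mbox{(a)}\quad&2(\dot\tau+\dot\sigma\cos j\vartheta)=(1+t^2)\sin\psi(L)\sum_{n\geq1}c_nu_{n\mu}'(L)\cos nj\vartheta,\\
\mbox{(b)}\quad&(1+t^2)\,\dot\sigma\sin j\vartheta=-r(L)\sum_{n\geq1}nj\,c_nu_{n\mu}(L)\sin nj\vartheta .
\end{align*}
For $n\geq2$ we have $n\mu>1$, so $c_n=0$ by Step 1. Moreover, $\dot\tau=0$, and $\dot\sigma$ is as claimed.

It remains to prove injectivity. If $\dot b(0)=0$, then $w=0$ and $\dot\sigma=\dot\tau=0$. So $\dot X=V(X_0)_\zeta+\bar V(X_0)_{\bar\zeta}$ on $D\setminus\{0\}$, and $V$ is holomorphic because conformality is preserved. Since $\dot X=O(|\zeta|^j)$ and $|dX_0|$ is comparable to $|\zeta|^{2j-2}$, we have $V/\zeta=O(|\zeta|^{1-j})$. By symmetry, $V/\zeta$ is a Laurent series in $\zeta^j$ with real coefficients, so it has no pole. The condition $\dot z=0$ makes it purely imaginary on $\partial D$. Hence $V=0$ and $\dot X=0$. This gives $a_0\dot a=b_0\dot b=0$, so $\dot a=\dot b=0$. The claim is proved.

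\medskip\noindent{\it Step 4. Conclusion.} Let $L_*>0$ be a zero of $u_\mu'$ in case (a), and a zero of $u_\mu$ in case (b). By the implicit function theorem, the problem has a solution depending smoothly on $(L,\varepsilon)$ near $(L_*,0)$, and
$$(a,b,z)=(a_0,b_0,z_0)+\varepsilon(\dot a,\dot b,\dot z)+O(\varepsilon^2),\qquad\sigma=\varepsilon\,\dot\sigma(L)+O(\varepsilon^2).$$
Here the dotted quantities are those of the claim. The function $\dot\sigma(L)$ changes sign at $L_*$. Hence for small $\varepsilon\neq0$ we can choose $L=L_\varepsilon$ with $\sigma=0$, in such a way that $L_\varepsilon\to L_*$ as $\varepsilon\to0$.

The resulting map $X$ has no branch points. Indeed, if $a(\zeta)=0$, then $|\zeta|^{j-1}=O(|\varepsilon|)$. At such a point $b_0=O(|\zeta|^{3j-2})=O(|\varepsilon|^3)$ and $\dot b=1+o(1)$, so $b=\varepsilon+o(\varepsilon)\neq0$. Thus $X$ is a $C^{2,\gamma}$ singular minimal immersion. The surface is smooth up to the boundary, by Schauder theory for the oblique derivative problem in case (a) and for the Dirichlet problem in case (b). Its boundary is $C^1$-close to a circle traversed $2j-1$ times, which gives the degree in (b).

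Finally, if the surface were rotational, its axis would be the $z$-axis by the $j$-fold symmetry. Both $|F|$ and $\theta$ would then be constant on $\partial D$. But (\ref{var}) gives
$$|F|=r(L)-\varepsilon Cu_\mu(L)\cos j\vartheta+O(\varepsilon^2),\quad\theta=\psi(L)+\varepsilon C\sin\psi(L)\,u_\mu'(L)\cos j\vartheta+O(\varepsilon^2),$$
and $u_\mu(L_*)$ and $u_\mu'(L_*)$ are not both zero. This completes the proof of Theorem \ref{t-ex}. \qed

\begin{remark}\label{r-open}
The results of Section \ref{s-planar} hold for all $\alpha\neq0$, but Problem B remains open in two situations. We do not know whether Theorems \ref{t-cover} and \ref{t-disk} hold for $(3+\sqrt{21})/2\leq\alpha<6$. Nor do we know whether Theorem \ref{t-disk} extends to other topological types when the boundary does not satisfy the hypothesis of Theorem \ref{t-angle}.
\end{remark}

\end{document}
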